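\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\begin{document}

\title{On semi-discrete systems of exponential type admitting an $x$-integral}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which semi-discrete systems of exponential type have at least one nontrivial $x$-integral. Let the matrix of the system be an irreducible complex $N\times N$ matrix with distinct rows, $N\ge2$. An $x$-integral exists exactly when this matrix is the Cartan matrix of a simple Lie algebra, belongs to one of two explicit families deforming the types $A_N$ and $B_N$, or is one of two isolated $2\times2$ matrices. In the non-Cartan cases one explicit integral generates all $x$-integrals. We also deduce, for every $N$ and every complex matrix, that Darboux integrability forces the matrix to be the Cartan matrix of a semi-simple Lie algebra.
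\end{abstract}

\section{Introduction}

Habibullin, Zheltukhin and Yangubaeva \cite{HZhY} introduced a semi-discrete analog of the exponential system
\begin{equation}\label{cont}
r^i_{xy}=e^{\sum a_{ij}r^j},\qquad i=1,\dots,N .
\end{equation}
The continuous system was studied by means of characteristic rings by Shabat and Yamilov \cite{ShYa}, who related its Darboux integrability to the Cartan matrices of semi-simple Lie algebras. Semi-discrete chains with one unknown function were classified by the same method in \cite{HZhP1}, \cite{HZhP2}.

We first fix the definitions. Let $A=(a_{ij})$ be a complex $N\times N$ matrix. The system of \cite{HZhY} is
\begin{equation}\label{sys}
q^i_{1x}-q^i_x=\exp\Bigl(q^i_1+\sum_{j>i}a_{ij}q^j_1+(a_{ii}-1)q^i+\sum_{j<i}a_{ij}q^j\Bigr),
\end{equation}
where $q^i=q^i(n,x)$ and $q^i_k=q^i(n+k,x)$. Denote by $D$ the shift in $n$ and by $D_x$ the total derivative in $x$. An $x$-integral is an analytic function $F(x,q,q_1,\dots,q_k)$ with $D_xF=0$. It is nontrivial if it is not constant. An $n$-integral is an analytic function $I(x,q,q_x,\dots,\partial_x^\sigma q)$ with $DI=I$. As usual, the last identity is understood for generic values of the variables, so that it can be iterated. A set of $N$ integrals is complete if its Jacobian with respect to $q_k$, respectively $\partial_x^\sigma q$, is nonzero. The system is Darboux integrable if it has complete sets of both kinds.

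\begin{conjecture} (see \cite{HZhY}, \cite{ZhB})\label{conj}
Darboux integrability of \eqref{sys} is equivalent to $A$ being the Cartan matrix of a semi-simple Lie algebra.
\end{conjecture}

Integrability for Cartan matrices was established in \cite{HZhY} for $N=2$, and by Smirnov, first for the series $A$ and $C$ \cite{Sm1} and then for all simple Lie algebras \cite{Sm2}. The converse was treated by Zheltukhin and Bilen \cite{ZhB} for $N=2$. They suppose that the characteristic $x$-ring is finite dimensional, which corresponds to a complete set of $x$-integrals. They take $a_{12}a_{21}\neq0$, and their argument also uses $\det A\ne0$.

Here $N$ is arbitrary and we suppose only that one $x$-integral exists. This weaker condition admits new systems. Define two families of tridiagonal matrices:
\begin{itemize}
\item $\mathsf A_N(a_1,\dots,a_N)$, where $a_2,\dots,a_N\ne1$, has the entries
\[
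a_{rr}=a_r,\qquad a_{r+1,r}=-1,\qquad a_{r,r+1}=1-a_{r+1};
\]
\item $\mathsf B_N(a)$, where $a\neq0,1$, has $a_{11}=a$ and $a_{21}=-a$, and its other entries are those of $\mathsf A_N(2,\dots,2)$.
\end{itemize}
These are Cartan matrices when all parameters are equal to $2$. We also put
\[
\mathsf S_1=\begin{pmatrix}3/2&-1\\-2&2\end{pmatrix},\qquad
\mathsf S_2=\begin{pmatrix}3&-1\\-4&2\end{pmatrix}.
\]
A set of indices $J$ is closed if $a_{ij}=0$ for $i\in J$, $j\notin J$. The matrix $A$ is irreducible if it has no proper nonempty closed set. For $N=2$ this means $a_{12}a_{21}\ne0$.

\begin{theorem}\label{main}
Let $N\ge2$ and let $A$ be irreducible with pairwise distinct rows. The system \eqref{sys} has a nontrivial $x$-integral if and only if, up to a renumbering of the indices, $A$ is the Cartan matrix of a simple Lie algebra or one of the matrices
\[
\mathsf A_N(a_1,\dots,a_N),\qquad \mathsf B_N(a),\qquad \mathsf S_1,\qquad \mathsf S_2 .
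\]
If $A$ belongs to this list and is not a Cartan matrix, then every $x$-integral is locally a function of shifts of one explicit integral, and the characteristic $x$-ring is infinite dimensional.
\end{theorem}

Thus the number of independent $x$-integrals is $N$, $1$ or $0$. Two independent $x$-integrals imply Darboux integrability, and one is enough when all $a_{ii}=2$. For example, the system with the matrix $\mathsf S_1$,
\[
u_{1x}-u_x=e^{u/2+u_1-v_1},\qquad v_{1x}-v_x=e^{-2u+v+v_1},
\]
has the single generating $x$-integral
\[
\frac{2}{\sqrt{X_0}}+\frac{X_1}{Z_0}+\frac{Z_1}{X_1}+\frac{X_2}{\sqrt{X_1}}+\frac{X_2^2}{4Z_1}+\frac{Z_2}{4},
\]
where $X_m=e^{u_m-u_{m+1}}$ and $Z_m=e^{v_{m+1}-v_{m+2}}$. For a scalar chain, one $x$-integral is equivalent to finite dimension of the $x$-ring \cite{HZhP1}. We see that this criterion does not extend to systems.

Every nonsingular matrix has distinct rows, and the condition cannot be omitted. If all rows of $A$ coincide, the $x$-integrals are defined by a single vector field and a complete set always exists. We do not classify the $x$-integrals of matrices with repeated rows. For Darboux integrability no restriction is needed.

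\begin{theorem}\label{second}
Conjecture \ref{conj} holds for every $N$ and every complex matrix $A$.
\end{theorem}

In both theorems the existence of integrals for Cartan matrices is taken from \cite{Sm2}. The vector fields used below are those of \cite{HZhY}, \cite{ZhB}. For Cartan matrices they are close relatives of the lattice screening operators \cite{Pu} and of the screening operators whose common kernel is the ring of $q$-characters \cite{FR}, \cite{FM}. Our integrals for $\mathsf A_N$ and $\mathsf B_N$ are modeled on the $q$-characters of the vector and spinor representations. Finite sums commuting with screening operators of deformed Cartan matrices are studied, in a different setting, in \cite{FJM}.

Section 2 describes the generators of the characteristic $x$-ring, gives the basic lemma on their common invariants and constructs the new integrals. Theorem \ref{main} is proved in Section 3 and Theorem \ref{second} in Section 4.

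\section{Characteristic $x$-ring}

We use the variables $Y^i(n)=e^{q^i(n)-q^i(n+1)}$. The index $i$ is called the color of $Y^i(n)$, and $[V]$ denotes the color of a variable $V$. The variables are ordered by
\[
\dots\prec Y^N(n)\prec\dots\prec Y^1(n)\prec Y^N(n+1)\prec\cdots .
\]
We only use the periodicity of this order, so the colors may be renumbered. Choose $n_0$ so that the functions under consideration involve only $n\ge n_0$, and discard the earlier variables. For $[Y]=i$ the system \eqref{sys} gives
\begin{equation}\label{DxY}
D_xY=-e^{\sum_j a_{ij}q^j(n_0)}\,YM_Y,\qquad M_Y=Y^{-1}\prod_{V\prec Y}V^{-a_{i[V]}} .
\end{equation}
Put $\rho_i=1-a_{ii}$, $\theta_Y=Y\,\partial/\partial Y$ and
\[
P_i=\sum_{[Y]=i}M_Y\theta_Y,\qquad i=1,\dots,N.
\]
An analytic function of finitely many variables $Y$ is called an invariant if all $P_i$ annihilate it. A change of $n_0$ multiplies $P_i$ by a nonzero factor and does not affect this notion. All statements on functional dependence are local, near a generic point.

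\begin{lemma}\label{inv}
Every invariant is an $x$-integral. If the rows of $A$ are nonzero and pairwise distinct, then every $x$-integral is an invariant.
\end{lemma}

\noindent{\bf Proof.}
Write $F$ as a function of $x$, $q(n_0)$ and the $Y$'s. The coefficients of $q^i_x(n_0)$ in $D_xF=0$ show that $F$ does not depend on $q(n_0)$. By \eqref{DxY} the remaining condition is
\[
\frac{\partial F}{\partial x}=\sum_i e^{\sum_ja_{ij}q^j(n_0)}P_iF .
\]
For nonzero distinct rows, the exponentials and the function $1$ are linearly independent. $\Box$\\

If all $\rho_i\ne0$, there is a useful symmetry. Replace each variable $Y$ of color $i$ by $Y^{\rho_i}$ and reverse the order of the variables. Since $P_i$ is proportional to $\sum_{[Y]=i}\prod_{V\succ Y}V^{a_{i[V]}}\,\partial/\partial (Y^{\rho_i})$, we obtain, up to factors, the fields of the matrix
\begin{equation}\label{rev}
\tilde a_{ij}=-a_{ij}/\rho_j,\qquad \tilde\rho_j=1/\rho_j .
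\end{equation}
We call this transformation the reversal. It preserves the invariants and fixes the matrices with all diagonal entries $2$. It maps $\mathsf A_N$ to $\mathsf A_N$ with the colors in the opposite order, maps $\mathsf B_N$ to $\mathsf B_N$, and interchanges $\mathsf S_1$ and $\mathsf S_2$.

We now solve one of the equations $P_iF=0$. Let $X_m$ be the consecutive variables of color $i$ and let $\rho=\rho_i$. Put $L(X)=X^\rho/\rho$ if $\rho\ne0$, and $L(X)=\log X$ if $\rho=0$. Define
\[
K_m=\prod_{X_m\prec V\prec X_{m+1}}V^{-a_{i[V]}},\qquad G_m=\frac{X_{m+1}}{K_m}-L(X_m).
\]
We have $P_iX_{m+1}=K_mX_m^{\rho-1}P_iX_m$. Hence $P_iF=0$ if and only if $F$ is a function $\Phi$ of the $G_m$ and of the variables of the other colors. An integral curve of $P_i$ is given by
\begin{equation}\label{curve}
X_{m+1}=c_m+K_mL(X_m),\qquad c_m=K_mG_m ,
\end{equation}
with constant $c_m$ and $K_m$.

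Let $j\ne i$, and let $Z_m$ be the variable of color $j$ between $X_m$ and $X_{m+1}$. Then
\begin{equation}\label{thetaZ}
\theta_{Z_m}F=\theta_{Z_m}\Phi+a_{ij}\frac{\Phi_{G_m}}{K_m}X_{m+1}.
\end{equation}
Put $s=-a_{ji}$ and $f_m=\prod_{k\le m}X_k^{s}$. Along the curve \eqref{curve} the equation $P_jF=0$ becomes a linear relation
\begin{equation}\label{rel}
\sum_{m=p}^{t}f_m(\lambda_m+\nu_mX_{m+1})=0
\end{equation}
with the constant coefficients
\begin{equation}\label{coef}
\lambda_m=\frac{M_{Z_m}}{f_m}\,\theta_{Z_m}\Phi,\qquad \nu_m=\frac{M_{Z_m}}{f_m}\,\frac{a_{ij}\Phi_{G_m}}{K_m}.
\end{equation}
This relation is nontrivial if $F$ depends on the color $j$.

\begin{lemma}\label{dep}
Let $X$ be the first variable of color $i$ on which an invariant $F$ depends. If $a_{ij}\ne0$, then $F$ depends on the first variable of color $j$ after $X$. In particular, for irreducible $A$ a nonconstant invariant depends on all colors.
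\end{lemma}

\noindent{\bf Proof.}
We have $X=X_m$, where $m$ is the least index with $\Phi_{G_m}\ne0$. Then \eqref{thetaZ} is not constant along \eqref{curve}. $\Box$\\

In the next lemma, generic means that each $c_m$ avoids a countable set determined by the preceding constants. Such curves are dense, so the conclusions about the coefficients \eqref{coef} hold identically.

\begin{lemma}\label{key}
Suppose that \eqref{rel} holds on a generic curve \eqref{curve} and that $(\lambda_p,\nu_p)\ne(0,0)$. Then $t>p$ and the following statements hold.
\begin{enumerate}
\item If $\rho=-1$, then $s$ is a non-negative integer.
\item If $s=0$ and $\rho\ne1$, then all $\nu_m$ vanish.
\item If $s\ne0$ and $\rho\ne-1$, there are two possibilities:
\begin{enumerate}
\item $s=1$, $s=1-\rho$ or $(s,\rho)=(2,-\frac12)$. Here $\lambda_p=0$, and in the last case $t\ge p+2$.
\item $s=-\rho$ or $(s,\rho)=(4,-2)$.
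\end{enumerate}
\end{enumerate}
\end{lemma}

\noindent{\bf Proof.}
Since $X_{p+1}$ is not constant, $t>p$. Consider
\begin{equation}\label{Q}
Q_m=\frac1{f_m}\sum_{k\le m}f_k(\lambda_k+\nu_kX_{k+1})=-\frac1{f_m}\sum_{k>m}f_k(\lambda_k+\nu_kX_{k+1})
\end{equation}
as a function of $X_{m+1}$. Then $Q_p=\lambda_p+\nu_pX_{p+1}$, $Q_t=0$ and
\begin{equation}\label{Qrec}
Q_m(X_{m+1})=X_m^{-s}Q_{m-1}(X_m)+\lambda_m+\nu_mX_{m+1}.
\end{equation}

Let $\rho=0$. Then $\log X_m$ is linear in $X_{m+1}$, so all $Q_m$ are entire by \eqref{Qrec}. If $Q_m$ is a polynomial, then $Q_{m-1}(X)$ is $X^s$ times a polynomial in $\log X$. Being entire, it is a constant multiple of $X^s$. Descending from $Q_t=0$, we find that all $Q_m$ are constant multiples of $X^s$. Since $Q_p\ne0$, either $s=1$ and $\lambda_p=0$, or $s=0$ and all $\nu_m$ vanish. This is the assertion for $\rho=0$.

Let $\rho\neq0$. The second expression in \eqref{Q} can be continued analytically in $X_{m+1}$ along any path which avoids the zeros of all branches of $X_{m+1},\dots,X_t$. These zeros form a countable set, and on a generic curve $c_m$ is not one of them. So $Q_m$ can be continued to the point $X_{m+1}=c_m$.

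Suppose that $Q_{m-1}$ is a polynomial, and put $w=X_{m+1}-c_m=K_mX_m^\rho/\rho$. Then
\[
T_m(w)=X_m^{-s}Q_{m-1}(X_m)
\]
is a finite combination of powers of $w$. By \eqref{Qrec} it is holomorphic at $w=0$, so it is a polynomial, and so is $Q_m$. By induction all $Q_m$ and $T_m$ are polynomials. They have two properties:
\begin{itemize}
\item the exponents $e$ in $Q_{m-1}$ correspond bijectively to the exponents $e'$ in $T_m$, by the rule $e=s+\rho e'$;
\item $Q_m(c_m+w)-T_m(w)$ has degree at most $1$.
\end{itemize}
For $\rho=-1$ the rule reads $s=e+e'$. This proves statement 1, and statement 2 for this value of $\rho$. From now on $\rho\ne-1$.

Suppose first that all $Q_m$, and hence all $T_m$, have degree at most $1$. If $\lambda_p\ne0$, then $e=0$ occurs and $s\in\{0,-\rho\}$. If $\lambda_p=0$, then $e=1$ occurs and $s\in\{1,1-\rho\}$. If $s=0$ and $\rho\ne1$, only $e=e'=0$ is possible. Then all $Q_m$ and $T_m$ are constant and all $\nu_m$ vanish.

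Suppose now that some $Q_m$ has degree at least $2$. Let $m$ be the first and $m'$ the last such index, and let $d$, $d'$ be the degrees. Then $p<m\le m'<t$, and
\[
e=s+\rho d,\qquad d'=s+\rho e''
\]
for an exponent $e\le1$ of $Q_{m-1}$ and an exponent $e''\le1$ of $T_{m'+1}$. Hence $\rho=-(d'-e)/(d-e'')$ is a negative number.

Let $-1<\rho<0$. We have $d=s+\rho e'$ for an exponent $e'$ of $T_{m+1}$. So $d-e=|\rho|(d-e')$, which gives $e'<e$. Therefore
\[
e=1,\qquad e'=0,\qquad s=d,\qquad \rho=-(d-1)/d .
\]
A constant term in $Q_{m-1}$ would make $\deg T_m>d$. Thus $Q_{m-1}$ is a multiple of $X$ and $T_m$ is a multiple of $w^d$. If $d\ge3$, then $Q_m$ contains the exponent $d-1$, because $c_m\ne0$. The corresponding exponent $d/(d-1)$ of $T_{m+1}$ is not an integer. So $d=2$ and $(s,\rho)=(2,-\frac12)$. For these values $\deg T_{p+1}\ge2$, so $m=p+1$, $\lambda_p=0$ and $t\ge p+2$.

Let $\rho<-1$. The number $e^*=s+\rho d'$ is an exponent of $Q_{m'-1}$, and $d'-e^*=|\rho|(d'-e'')$ gives $e^*<e''$. Therefore
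\[
e^*=0,\qquad e''=1,\qquad \rho=-d'/(d'-1),\qquad s=-\rho d' .
\]
As above, $Q_{m'}$ is a multiple of $X^{d'}$. If $d'\ge3$, then $T_{m'}$ contains the exponent $d'-1$, and the corresponding exponent $d'/(d'-1)$ of $Q_{m'-1}$ is not an integer. So $d'=2$ and $(s,\rho)=(4,-2)$. $\Box$\\

We turn to the explicit integrals. For later use we construct them for a set of colors $J=\{1,\dots,n\}$, with the other colors as parameters. Label the consecutive variables of color $r\in J$ by $Y^r_m$ so that
\[
Y^r_m\prec Y^{r+1}_m\prec Y^r_{m+1}.
\]
Let $\kappa^r_m$ be the product of the factors $V^{-a_{r[V]}}$ over the variables $V$ between $Y^r_m$ and $Y^r_{m+1}$ with $[V]\notin J$. If $J$ contains all colors, then $\kappa^r_m=1$. We write $X_m=Y^1_m$ and $Z_m=Y^2_m$, and from now on $L$ and $G_m$ refer to the color $1$. Denote by $A_J$ the principal submatrix on $J$.

For $A_J=\mathsf A_n(a_1,\dots,a_n)$ put
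\begin{equation}\label{HA}
\begin{gathered}
H_m=\Lambda_{0,m}+\dots+\Lambda_{n,m},\qquad \Lambda_{0,m}=-L(X_m),\\
\Lambda_{r,m}=(-\rho_2)\cdots(-\rho_r)\frac{Y^r_{m+1}\,(Y^{r+1}_m)^{\rho_{r+1}}}{\kappa^1_m\cdots\kappa^r_m},
\end{gathered}
\end{equation}
where the factor $(Y^{r+1}_m)^{\rho_{r+1}}$ is omitted for $r=n$. For $A_J=\mathsf B_2(a)$ put
\begin{equation}\label{HB}
H_m=G_m+(a-1)\frac{Z_{m+1}G_{m+1}}{\kappa^1_m\kappa^2_m}.
\end{equation}
For $A_J=\mathsf S_1$ put
\begin{equation}\label{HS}
H_m=G_m+\frac{1}{4\kappa^1_m\kappa^2_m}\Bigl(Z_{m+1}G_{m+1}^2+\frac{Z_{m+2}}{(\kappa^1_{m+1})^2\kappa^2_{m+1}}\Bigr).
\end{equation}
Finally, for $A=\mathsf B_N(a)$ put $\xi^r_m=Y^r_{m+1}/Y^{r+1}_m$, where $Y^{N+1}_m=1$, and
\begin{equation}\label{HBN}
H^{(1)}_m=G_m,\qquad H^{(r)}_m=H^{(r-1)}_m+(a-1)\,\xi^r_mH^{(r-1)}_{m+1}.
\end{equation}

\begin{lemma}\label{exist}
The functions \eqref{HA}, \eqref{HB} and \eqref{HS} are annihilated by all $P_r$ with $r\in J$. The function $H^{(r)}_m$ is annihilated by $P_1,\dots,P_r$. Hence each of the matrices $\mathsf A_N$, $\mathsf B_N$, $\mathsf S_1$, $\mathsf S_2$ has a nonconstant invariant.
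\end{lemma}

\noindent{\bf Proof.}
In \eqref{HA} the color $r$ enters only $\Lambda_{r-1,m}+\Lambda_{r,m}$. Up to a factor free of this color, that sum is the function $G_m$ built for the color $r$.

The functions \eqref{HB} and \eqref{HS} contain the color $1$ only through the $G_m$. For $P_2$ we use
\[
G_m=\frac{X_{m+1}}{\kappa^1_mZ_m}-L(X_m),\qquad P_2Z_{m+1}=Z_m^{-2}X_{m+1}^{-a_{21}}\kappa^2_m\,P_2Z_m .
\]
Expand \eqref{HB} and \eqref{HS} in monomials. In both cases the terms with $1/Z_m$ and with $Z_{m+1}$ cancel under $P_2$. In \eqref{HS} the terms with $1/Z_{m+1}$ and with $Z_{m+2}$ cancel as well. The remaining terms do not contain the color $2$.

The function $H^{(2)}_m$ is \eqref{HB}. For $r\ge3$,
\[
H^{(r)}_m=H^{(r-2)}_m+(a-1)(\xi^{r-1}_m+\xi^r_m)H^{(r-2)}_{m+1}+(a-1)^2\xi^r_m\xi^{r-1}_{m+1}H^{(r-2)}_{m+2}.
\]
Here $P_r(\xi^{r-1}_m+\xi^r_m)=0$, and the other factors do not contain the color $r$. Since $\xi^r_m$ contains no color below $r$, the assertion follows by induction. The invariant for $\mathsf S_2$ is obtained from \eqref{HS} by the reversal. Up to a constant factor it is $1/Z_0+4Z_1G_1^2+8Z_2G_2$. $\Box$

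\section{Proof of Theorem \ref{main}}

We classify the irreducible matrices which have a nonconstant invariant. No condition on the rows is needed for this. We begin with the case where all diagonal entries are $2$.

\begin{lemma}\label{cartan}
Let $a_{ii}=2$ for all $i$, and let some invariant depend on all colors. Then $A$ is the Cartan matrix of a semi-simple Lie algebra.
\end{lemma}

\noindent{\bf Proof.}
By statements 1 and 2 of Lemma \ref{key}, $-a_{ji}$ is a non-negative integer for $j\ne i$, and $a_{ji}=0$ implies $a_{ij}=0$. So $A$ is a generalized Cartan matrix. Fixing the variables outside an irreducible block gives a nonconstant invariant of this block. Thus we may assume that $A$ is irreducible.

Choose a shortest segment $Y_1\prec\dots\prec Y_m$ of consecutive variables which carries a nonconstant invariant $F$. Let $i_1,\dots,i_m$ be the colors. Clearly $m\ge2$, and every invariant depending only on $Y_1,\dots,Y_{m-1}$ is constant.

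The field $\partial/\partial Y_m$ commutes with the $P_i$ on this segment, so $\partial F/\partial Y_m$ is an invariant. Express it through $Y_1,\dots,Y_{m-1}$ and $F$. For each fixed value of $F$ we get an invariant of the shorter segment. Hence $\partial F/\partial Y_m$ is a function of $F$, and we may normalize $F$ so that $\partial F/\partial Y_m=1$.

The field $Y_1^2\,\partial/\partial Y_1$ commutes with $Y_1^{a_{ii_1}}P_i$ for every $i$. So $Y_1^2\,\partial F/\partial Y_1$ is an invariant which does not depend on $Y_m$. It is therefore a constant $\gamma$, and $\gamma\ne0$ by minimality. Thus
\[
F=Y_m-\gamma/Y_1+F^0(Y_2,\dots,Y_{m-1}).
\]

Let the Weyl group act on the span of the simple roots by $s_j\alpha_i=\alpha_i-a_{ij}\alpha_j$. The roots $\beta_k=s_{i_1}\cdots s_{i_{k-1}}\alpha_{i_k}$ satisfy
\[
\beta_k=\alpha_{i_k}-\sum_{l<k}a_{i_ki_l}\beta_l .
\]
For a linear functional $h$ put $E=\sum_kh(\beta_k)\theta_{Y_k}$. Then $[E,P_i]=-h(\alpha_i)P_i$. So $EF-h(\beta_m)F$ is an invariant independent of $Y_m$, and hence a constant. Its dependence on $Y_1$ gives $h(\beta_1+\beta_m)=0$ for every $h$.

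We conclude that $\beta_m=-\alpha_{i_1}$ is a negative root. So the word $s_{i_1}\cdots s_{i_m}$ is not reduced \cite[Lemma 3.11]{Kac}. This word is an initial part of a power of a Coxeter word. By Speyer's theorem \cite{Sp}, all powers of a Coxeter word in an infinite irreducible Coxeter group are reduced. Hence the Weyl group is finite, and $A$ is of finite type \cite[Proposition 4.9]{Kac}. $\Box$\\

In Lemmas \ref{pair}--\ref{leaf} we assume that $A$ is irreducible, that no diagonal entry equals $1$, and that $F$ is a nonconstant invariant. The reversal is then available, and $F$ depends on all colors.

\begin{lemma}\label{pair}
Let $a_{11}\ne2$, $a_{21}\ne0$ and $J=\{1,2\}$. After a reversal if necessary, $A_J$ is of the form $\mathsf A_2$, $\mathsf B_2$ or $\mathsf S_1$, and $F$ is a function of the corresponding $H_m$ and of the variables of the other colors. The form $\mathsf A_2$ occurs when $a_{21}=-1$ or $a_{21}=\rho_1$.
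\end{lemma}

\noindent{\bf Proof.}
Apply Lemma \ref{key} with $i=1$, $j=2$. The reversal replaces $(s,\rho)$ by $(-s/\rho,1/\rho)$. It turns $s=-\rho$ into $s=1$, and $(4,-2)$ into $(2,-\frac12)$. So we may assume that case 3(a) holds. Then $\lambda_p=0$ and $\nu_p\ne0$. Consequently $a_{12}\ne0$, and $\Phi$ depends on $G_p$ but not on $Z_p$.

Use $G_p$ as a coordinate in place of $X_p$. Remove from $P_2F=0$ the common factor formed by the variables preceding $Z_p$. By \eqref{thetaZ}, the term with index $p$ is then proportional to $Z_p^{a_{12}-1}$, and all later terms are proportional to $Z_p^{-a_{22}}$. Hence
\begin{equation}\label{bd}
a_{12}=1-a_{22}.
\end{equation}
For $s=1$ this says that $A_J$ is of the form $\mathsf A_2$.

Let $s\ne1$. By \eqref{bd} and \eqref{rev}, $\tilde a_{12}=-1$. If $a_{22}\ne2$, the case just considered applies to the reversed system with the two colors interchanged. It gives $\tilde a_{21}=1-\tilde a_{11}$, that is $a_{21}=-1$, a contradiction. So $a_{22}=2$ and $a_{12}=-1$, and $A_J$ is $\mathsf B_2(a_{11})$ or $\mathsf S_1$.

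The function $H_m$ also gives a relation \eqref{rel}. This relation starts at the index $m$ and ends at $m+1$, or at $m+2$ in the case $\mathsf S_1$. By Lemma \ref{key}, no nontrivial relation is shorter, and every nontrivial relation has $\lambda_p=0$. So we can remove the first term from the relation of $F$ by subtracting a multiple of the relation of $H_p$, without raising the last index. Repeating this we reach the trivial relation. Since $a_{12}\ne0$, it follows that $dF$ is a combination of the $dH_m$ modulo the differentials of the other colors. $\Box$\\

The next lemma shows how a further color can be attached to $J$.

\begin{lemma}\label{third}
Let $J=\{1,\dots,n\}$, $n\ge2$, and let $A_J$ be of the form $\mathsf A_n$, $\mathsf B_2$ or $\mathsf S_1$. Suppose that $F$ is a function $\Psi$ of the $H_m$ and of the variables of colors outside $J$. Then for each $l\notin J$ at least one of the following holds:
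\begin{enumerate}
\item[(I)] $a_{rl}=0$ for all $r<n$;
\item[(II)] $a_{l1}=\rho_1$ and $a_{lr}=0$ for $1<r\le n$.
\end{enumerate}
\end{lemma}

\noindent{\bf Proof.}
Let $H_0$ be the first of the $H_m$ on which $\Psi$ depends. Put $y_r=Y^r_0$ and $y'_r=Y^r_1$. In all three cases $H_0=\Lambda_0+\dots+\Lambda_n$, where
\begin{itemize}
\item $\Lambda_0=-y_1^{\rho_1}/\rho_1$;
\item for $0<r<n$, $\Lambda_r$ is $y_r'\,y_{r+1}^{a_{r,r+1}}$ times a monomial in the colors outside $J$;
\item $\Lambda_n$ does not depend on $y=(y_1,\dots,y_n)$.
\end{itemize}
Put $\Sigma_r=\Lambda_r+\dots+\Lambda_n$.

We use two variations, both of which leave the derivatives of $\Psi$ constant. In the first one we change $y$, keeping $H_0$ and all other variables fixed. Then $\Sigma_1,\dots,\Sigma_{n-1}$ are coordinates. The functions $\Lambda_0=H_0-\Sigma_1$ and $\Lambda_r=\Sigma_r-\Sigma_{r+1}$, $0<r<n$, are generically nonconstant, pairwise non-proportional affine functions of these coordinates. Since $y_{r+1}$ is proportional to a power of $\Lambda_r$, no nontrivial monomial in $y$ stays constant.

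In the second variation we change $y'$ in the same way, keeping $H_1$ fixed, and adjust $y_1$ to keep $H_0$ fixed. No nontrivial monomial in $y'$ stays constant. Neither does $\Lambda_n$, which is a nonconstant affine function of $y'_n$. (In the cases $\mathsf B_2$ and $\mathsf S_1$ this is because $G_1$ stays fixed.)

Let $W_0\prec W_1\prec\cdots$ be the variables of color $l$, starting from the first one on which $F$ depends. Let $W_{(r)}$ be the variable of color $l$ between $y_r$ and $y_r'$. We write $M_k$ and $M_{(r)}$ for the corresponding coefficients of $P_l$. Lemma \ref{dep} gives
\begin{equation}\label{pos}
y_r\prec W_1\ \text{ if }a_{lr}\ne0,\qquad W_0\preceq W_{(r)}\ \text{ if }a_{rl}\ne0 .
\end{equation}
Let $p$ be the number of the variables $y_r$ preceding $W_0$. By \eqref{pos}, the functions $H_m$ with $m\ge1$ contain only $W_k$ with $k\ge1$, and the ratios $M_k/M_1$ with $k\ge1$ do not depend on $y$. The ratio $M_0/M_1$ depends on $y$ through the factor
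\[
\chi=\prod_{r>p}y_r^{a_{lr}} .
\]
Dividing $P_lF=0$ by $M_1\Psi_{H_0}$, we find that
\begin{equation}\label{bottom}
\frac{M_0}{M_1}\,B+\sum_{r>p}a_{rl}\frac{M_{(r)}}{M_1}\Sigma_r
\end{equation}
is constant under the first variation. Here
\[
B=\lambda+\sum_{r\le p}a_{rl}\Sigma_r=\frac{\theta_{W_0}F}{\Psi_{H_0}}\ne0,\qquad \lambda=\frac{\theta_{W_0}\Psi}{\Psi_{H_0}},
\]
and $\lambda$ is constant under both variations.

If $\chi=1$, the coefficients of $\Sigma_1,\dots,\Sigma_{n-1}$ in \eqref{bottom} give (I).

Let $\chi\ne1$, so that $p<n$. Up to a constant, $\chi$ is a product of powers of $\Lambda_p,\dots,\Lambda_{n-1}$. By \eqref{bottom}, $\chi B$ is an affine function. Comparing the orders of vanishing on the hyperplanes $\Lambda_r=0$, we see that there are two cases. For some $r$ with $p\le r<n$, either $B$ is proportional to $\Lambda_r$, or $B$ is constant and $\chi$ is proportional to $\Lambda_r$.

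Consider the first case. As $B$ involves only $\Sigma_1,\dots,\Sigma_p$, we must have $r=p=n-1$, $a_{pl}\ne0$ and $\lambda=-a_{pl}\Lambda_n$. This is impossible, because the second variation changes $\Lambda_n$.

In the second case $B=\lambda$. Suppose that $r\ge1$. Then $\Lambda_r$ involves $\Sigma_r$, so \eqref{bottom} requires $r>p$ and $a_{rl}\ne0$. Also $a_{l,r+1}\ne0$. Hence $W_0\prec y_r\prec y_{r+1}\prec W_1$ and $W_{(r)}=W_1$. The coefficient of $\Sigma_r$ in \eqref{bottom} gives
\[
\lambda=-a_{rl}\,\Lambda_r M_1/M_0 .
\]
The right-hand side is a monomial which does not contain $y$ and contains $y_r'$ to the first power. The second variation changes it, a contradiction. So $r=p=0$ and $\chi=y_1^{\rho_1}$, which is (II). $\Box$\\

\begin{lemma}\label{chain}
If the form $\mathsf A_2$ occurs in Lemma \ref{pair}, then $A$ is of the form $\mathsf A_N$ and $F$ is a function of the integrals \eqref{HA}.
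\end{lemma}

\noindent{\bf Proof.}
Suppose that $A_J$ is of the form $\mathsf A_n$ with $2\le n<N$, and that $F=\Psi$ as in Lemma \ref{third}. We show that $J$ can be enlarged by one color with both properties preserved.

The reversal multiplies \eqref{HA} by a monomial in the colors outside $J$, so it preserves the hypothesis. Applying Lemma \ref{third} to the reversed system, we get for each $l\notin J$ one of the alternatives
\begin{enumerate}
\item[(I$'$)] $a_{rl}=0$ for $1<r\le n$;
\item[(II$'$)] $a_{ln}=-1$ and $a_{lr}=0$ for $r<n$.
\end{enumerate}
By irreducibility we can choose $l$ with $a_{rl}\ne0$ for some $r\in J$. Then (I) and (I$'$) cannot both hold. Neither can (II) and (II$'$). After a reversal if necessary, (I) and (II$'$) hold. Thus $l$ is joined only to the color $n$, with $a_{ln}=-1$ and $b=a_{nl}\ne0$.

Put $l=n+1$, $W_m=Y^{n+1}_m$ and $M_m=M_{W_m}$. Then
\[
P_lF=\sum_mM_m\bigl(\theta_{W_m}\Psi+b\,\Lambda_{n,m}\Psi_{H_m}\bigr)=0 .
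\]
Fix the $H_m$ and the colors outside $J$. The equations $H_m=\mathrm{const}$ can be solved for the color $1$, so the variables of color $n$ remain free. The $M_m$ are distinct monomials in these variables, and $M_m\Lambda_{n,m}$ is a constant multiple of $M_{m+1}$. Therefore, for all $m$,
\begin{equation}\label{local}
\theta_{W_{m+1}}\Psi=-b\,(-\rho_2)\cdots(-\rho_n)\frac{W_{m+1}W_m^{\,b-\rho_l}}{\kappa^1_m\cdots\kappa^{n+1}_m}\,\Psi_{H_m},
\end{equation}
where the $\kappa^r_m$ now refer to $J\cup\{l\}$.

Let $H_0$ be the first of the $H_m$ on which $\Psi$ depends. For $m=-1$, equation \eqref{local} shows that $\Psi$ does not depend on $W_0$. For $m=0$ it then gives $b=\rho_l$. So the enlarged matrix is of the form $\mathsf A_{n+1}$, and \eqref{local} reads $\theta_{W_{m+1}}\Psi=\Lambda_{n+1,m}\Psi_{H_m}$. Hence the colors $1,\dots,n+1$ enter $F$ only through the sums $H_m+\Lambda_{n+1,m}$. $\Box$\\

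\begin{lemma}\label{leaf}
Suppose that the form $\mathsf A_2$ does not occur in Lemma \ref{pair} for any pair of colors.
\begin{enumerate}
\item If $A_{\{1,2\}}=\mathsf S_1$, then $N=2$.
\item If $A_{\{1,2\}}=\mathsf B_2(a)$ with $a\ne2$, then $a_{1l}=a_{l1}=0$ for $l\ge3$. The matrix obtained from $A$ by putting $a=2$ also has a nonconstant invariant.
\end{enumerate}
\end{lemma}

\noindent{\bf Proof.}
In both cases $F=\Psi$ as in Lemma \ref{third}, with $J=\{1,2\}$. Let $l\ge3$. Alternative (II) would produce the form $\mathsf A_2$ on the colors $1$ and $l$. So $a_{1l}=0$, and then $a_{l1}=0$ by Lemma \ref{pair}. Thus $\kappa^1_m=1$. The field $P_l$ annihilates the $G_m$, and its coefficients do not contain the color $1$. We use the $G_m$ as coordinates.

Let $A_{\{1,2\}}=\mathsf S_1$ and $N\ge3$. By irreducibility $a_{2l}\ne0$ for some $l\ge3$. Let $W_m$ be the variable of color $l$ between $Z_m$ and $Z_{m+1}$. From \eqref{HS},
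\[
P_lH_m=a_{2l}\Bigl(M_{W_m}(H_m-G_m)+M_{W_{m+1}}\frac{Z_{m+2}}{4\kappa^2_m\kappa^2_{m+1}}\Bigr).
\]
Let $\Psi$ depend on $H_0,\dots,H_k$, with $\Psi_{H_0}\ne0$. Fix these functions and all variables of colors other than $1$. Then $G_{k+1}$ is free, and $G_m$ is a polynomial of degree $2^{k+1-m}$ in it. In $P_lF$ the term $-a_{2l}M_{W_0}\Psi_{H_0}G_0$ has a higher degree than all the other terms. This contradicts $P_lF=0$.

Let $A_{\{1,2\}}=\mathsf B_2(a)$. Put $\hat G_m=(a-1)^mG_m$. Then $F$ is a function of the colors $l\ge3$ and of
\[
(a-1)^mH_m=\hat G_m+Z_{m+1}\hat G_{m+1}/\kappa^2_m .
\]
The right-hand side is \eqref{HB} for $a=2$. In the coordinates $\hat G_m$, the equations $P_lF=0$ with $l\ge3$ do not contain $a$. So the same function is an invariant for $a=2$. $\Box$\\

It remains to describe all invariants of $\mathsf B_N(a)$.

\begin{lemma}\label{Bgen}
For $A=\mathsf B_N(a)$ with $a\ne2$, every invariant $F$ is a function of the $H^{(N)}_m$.
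\end{lemma}

\noindent{\bf Proof.}
We show by induction that $F$ is a function $\Psi$ of the $H^{(n)}_m$ and of the colors greater than $n$. For $n=2$ this is Lemma \ref{pair}. Let $n<N$ and $W_m=Y^{n+1}_m$. On a common level set of the arguments of $\Psi$, the equation $P_{n+1}F=0$ is a relation with constant coefficients
\[
\sum_mM_{W_m}\bigl(\lambda_m+\nu_m\xi^n_mH^{(n-1)}_{m+1}\bigr)=0,
\]
where $\lambda_m=\theta_{W_m}\Psi$ and $\nu_m=(1-a)\,\partial\Psi/\partial H^{(n)}_m$.

On this level set, the variables of color $n$ together with any one of the functions $H^{(n-1)}_m$ are independent. The $M_{W_m}$ are distinct monomials in the color $n$. So a relation with at most one nonzero $\nu_m$ is trivial.

The function $H^{(n+1)}_m$ gives a relation in which the only nonzero coefficients $\nu$ are $\nu_m$ and $\nu_{m+1}$. By subtracting multiples of these relations we reduce the relation of $F$ to the trivial one. Hence $dF$ is a combination of the $dH^{(n+1)}_m$ modulo the differentials of the colors greater than $n+1$. $\Box$\\

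\noindent{\bf Proof of Theorem \ref{main}.}
The rows of an irreducible matrix with $N\ge2$ are nonzero. So by Lemma \ref{inv} the $x$-integrals are the invariants. For the matrices in the list, nonconstant invariants exist by Lemma \ref{exist} and, in the Cartan case, by \cite{Sm2}.

Conversely, let $A$ be any irreducible matrix with a nonconstant invariant $F$. Suppose first that no diagonal entry equals $1$. We use induction on the number of diagonal entries different from $2$. If there are none, Lemma \ref{cartan} applies. Otherwise, let $a_{11}\ne2$. By irreducibility we may assume that $a_{21}\ne0$, so Lemma \ref{pair} applies. Recall that the list is preserved by the reversal.

If the form $\mathsf A_2$ occurs for some pair of colors, we are done by Lemma \ref{chain}. If it does not, Lemma \ref{leaf} leaves two cases. In the first, $A$ is $\mathsf S_1$ or $\mathsf S_2$. In the second, $A_{\{1,2\}}=\mathsf B_2(a)$, and by induction the matrix $A'$ obtained by putting $a=2$ is in the list. The only matrices of the list with a principal submatrix $\mathsf B_2(2)$ are Cartan matrices. In the Dynkin diagram of $A'$ the vertex $1$ lies on a double edge and has no other neighbor. Hence $A'=\mathsf B_N(2)$ and $A=\mathsf B_N(a)$.

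In the non-Cartan cases, Lemmas \ref{pair}, \ref{chain} and \ref{Bgen} show that $F$ is a function of the shifts of the integral given in Lemma \ref{exist}.

Now we use induction on the number of diagonal entries equal to $1$. Let $a_{ii}=1$, and write $F=\Phi$ as in Section 2. By Lemma \ref{key} with $\rho=0$, for each $j\ne i$ either $a_{ji}=a_{ij}=0$ or $a_{ji}=-1$. In the first case the equation $P_jF=0$, written for $\Phi$, does not contain $a_{ii}$. In the second case $f_mX_{m+1}=f_{m+1}$, and the $f_m$ are linearly independent by statement 3(a). So $P_jF=0$ is equivalent to the equations $\lambda_{m+1}+\nu_m=0$. By \eqref{coef} they do not contain $a_{ii}$ either.

Therefore the same $\Phi$ defines an invariant of the matrix $A'$ in which $a_{ii}$ is replaced by $3$. By induction $A'$ is in the list. Its $i$-th column has $3$ on the diagonal and only $0$ and $-1$ elsewhere. In the list this happens only for the first column of $\mathsf A_N$. So $A=\mathsf A_N(1,a_2,\dots,a_N)$. Moreover $\Phi$ is a function of the sums $G_m+\Lambda_{2,m}+\dots+\Lambda_{N,m}$, whose form does not depend on $a_{11}$.

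Finally, in the non-Cartan cases at most $k$ functionally independent $x$-integrals depend on $q,q_1,\dots,q_k$. A characteristic $x$-ring of finite dimension $d$ would give at least $kN-d$ of them by the Frobenius theorem. Since $N\ge2$, the ring is infinite dimensional. $\Box$\\

\noindent{\bf Remark.}
The existence question for reducible matrices with distinct rows is answered as well. A nontrivial $x$-integral exists if and only if some minimal closed set $J$ either consists of one index or has $A_J$ in the list of Theorem \ref{main}. Indeed, the integrals of such a subsystem are integrals of the whole system, and for one index they are the $G_m$. This covers the case of a zero row. Otherwise Lemma \ref{inv} applies, and by Lemma \ref{dep} the colors of a nonconstant invariant form a closed set. Take a minimal closed subset $J$ of it and fix the other colors. This gives a nonconstant invariant of the irreducible matrix $A_J$.

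\section{Proof of Theorem \ref{second}}

The new families and the matrices with repeated rows are excluded by the $n$-integrals.

\begin{lemma}\label{nint}
If \eqref{sys} has a complete set of $n$-integrals, then $a_{ii}=2$ for all $i$ and the rows of $A$ are pairwise distinct.
\end{lemma}

\noindent{\bf Proof.}
Fix $q(0,x)$ near a point $x_0$, and solve the equations \eqref{sys} one at a time in the order $\prec$. Put $v=q_x$. A step of color $i$ replaces $v^i$ by $v^i+\mu$, where the right-hand side $\mu$ of the equation satisfies
\begin{equation}\label{mu}
\mu_x=\mu\Bigl(\mu+\sum_ja_{ij}v^j\Bigr)
\end{equation}
with $v$ taken before the step. The values $\mu(x_0)$ serve as the constants of integration.

Let $I$ be a complete set of $n$-integrals of order $\sigma$. For every $m$ the function $q(m,x)$ solves the system of ordinary differential equations $I(q(m,x))=I(q(0,x))$, whose solutions depend on $\sigma N$ constants. So the Jacobian matrix of the Taylor coefficients of $v(m,x)$ with respect to the values $\mu(x_0)$ has rank at most $\sigma N$.

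By \eqref{mu}, these coefficients are polynomials in the values $\mu(x_0)$ and in the Taylor coefficients of $v(0,x)$. Therefore the bound holds at all points. We take $v(0,x)=0$, and we take $\mu=0$ at all steps except those of one or two chosen colors.

Choose one color $i$ and put $a=a_{ii}$. With $L$ as in Section 2, let
\[
X_1=c_0-x,\qquad X_{k+1}=c_k+L(X_k),\qquad g_k=X_1\cdots X_k .
\]
Then $(X_{k+1})_x=-g_k^{-a}$. The functions $\mu_k=-(\log X_k)_x$ solve \eqref{mu}, and $v^i(m,x)=-(\log g_m)_x$. If $a=0$, then $v^i(m,x)$ has $m$ independently movable poles, which contradicts the bound for large $m$.

Let $a\ne0,2$ and $m>\sigma N+1$. At generic $c_k$ there is a nonzero infinitesimal variation $(\delta c_1,\dots,\delta c_{m-1})$ which does not change $v^i(m,x)$. Then $\delta\log g_m$ is constant, so $\delta X_{m+1}=\lambda+\nu X_{m+1}$ with constant $\lambda$ and $\nu$. On the other hand, $\delta X_{k+1}=\delta c_k+X_k^{-a}\delta X_k$. Hence
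\[
\sum_{k<m}g_k^a\,\delta c_k-g_m^a(\lambda+\nu X_{m+1})=0 .
\]
This is a relation \eqref{rel} with $s=a=1-\rho$ and $\lambda_p\ne0$, contrary to statement 3(a) of Lemma \ref{key}. So all $a_{ii}=2$.

Suppose that the rows $i$ and $j$ coincide. Then $a_{ii}=a_{ij}=a_{ji}=a_{jj}=2$. Choose these two colors, whose steps alternate. For arbitrary $t_1,\dots,t_{2m}$ the functions
\[
\mu_1=\frac1{t_1-x},\qquad \mu_k=\frac1{t_k-x}-\frac1{t_{k-1}-x}\quad(k\ge2)
\]
solve \eqref{mu}. The difference $v^i(m,x)-v^j(m,x)=\pm\sum_k(-1)^k\mu_k$ has a pole at every $t_k$. This again contradicts the bound for large $m$. $\Box$\\

\noindent{\bf Proof of Theorem \ref{second}.}
Let \eqref{sys} be Darboux integrable. By Lemma \ref{nint}, all diagonal entries are $2$ and the rows are distinct. By Lemma \ref{inv}, the $x$-integrals are invariants. A generic linear combination of a complete set of $x$-integrals depends on all colors. So $A$ is the Cartan matrix of a semi-simple Lie algebra by Lemma \ref{cartan}.

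Conversely, for such a matrix the system splits into independent systems corresponding to simple Lie algebras. Each of them is Darboux integrable by \cite{Sm2}. $\Box$

\end{document}
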